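\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newcommand{\ID}{{\mathbb D}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{On the radius in Goluzin's inequality for subordinate functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r_p$ be the largest radius up to which the subordination $g\prec f$ in the unit disk implies $M_p(r,g')\le M_p(r,f')$. Goluzin proved in 1951 that $r_2=1/2$, and Problem 5.39 in the collection of Hayman and Lingham asks for $r_p$ in general. We show that $r_p=1/2$ for all $p\le6$, and that $r_p<1/2$ for $p\ge40/3$. For all sufficiently large $p$ we prove that $r_p$ is determined by Blaschke products of degree two, and that $r_p=\sqrt2-1+cp^{-2/3}+O(1/p)$, where $c=0.479\ldots$ is expressed through the first zero of the Airy function. A bounded range of exponents remains open. We conclude by solving the problem, for every $p$, for univalent Schwarz functions.
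\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

Let $\ID$ be the open unit disk and $\IT$ its boundary. A \emph{Schwarz function} is an analytic map $\omega:\ID\to\ID$ with $\omega(0)=0$. For $f$ and $g$ analytic in $\ID$, we write $g\prec f$ if $g=f\circ\omega$ for such an $\omega$. With
$$M_p(r,f)=\left(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\right)^{1/p},\qquad 0<p<\infty,$$
Littlewood's theorem \cite{Lit} says that $g\prec f$ implies $M_p(r,g)\le M_p(r,f)$ for every $r<1$. The corresponding inequality for derivatives,
\begin{equation}\label{main}
M_p(r,g')\le M_p(r,f'),
\end{equation}
fails for every $r>1/2$, as the pair $f(z)=z$, $g(z)=z^2$ shows. We denote by $r_p$ the largest number such that \eqref{main} holds for all $r\le r_p$ and all pairs $g\prec f$, and we put
$$r_*=\sqrt2-1.$$
Two results on $r_p$ are classical.

\begin{Thm}[Goluzin \cite{Gol}]
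We have $r_2=1/2$.
\end{Thm}

\begin{Thm}[see {\cite[Problem 5.39]{HL}}]
Every Schwarz function satisfies $|\omega'(z)|\le1$ for $|z|\le r_*$. Consequently, $r_*\le r_p\le1/2$ for all $p$.
\end{Thm}

H\"older's inequality extends Theorem A to $p<2$ (see Lemma \ref{L1}). Goluzin's proof compares weighted sums of squares of Taylor coefficients. This method was developed further by Reich \cite{Reich} and recently by Khasyanov \cite{Kha}, but it is confined to quadratic functionals. For finite $p>2$ we know of no improvement of either bound in Theorem B. The following question is recorded by Hayman and Lingham.

\begin{prob}[{\cite[Problem 5.39]{HL}}]\label{P1}
Find $r_p$.
\end{prob}

Our first result shows that Goluzin's radius persists well beyond $p=2$, but not for all $p$.

\begin{thm}\label{T1}
If $g\prec f$ and $0<p\le6$, then \eqref{main} holds for $r\le1/2$. Moreover, $r_p$ is a non-increasing function of $p$, and there is a number $p_0$ with $6\le p_0<40/3$ such that $r_p=1/2$ if and only if $p\le p_0$.
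\end{thm}

Next we consider large exponents. Let $-\alpha=-2.3381\ldots$ be the largest zero of the Airy function $\operatorname{Ai}$.

\begin{thm}\label{T2}
As $p\to\infty$,
$$r_p=\sqrt2-1+\frac{c}{p^{2/3}}+O\Big(\frac1p\Big),\qquad c=2^{-1/6}(\sqrt2-1)^{5/3}\alpha=0.479\ldots.$$
\end{thm}

\begin{cor}\label{C1}
We have $r_p>\sqrt2-1$ for every finite $p$, and $r_p\to\sqrt2-1$ as $p\to\infty$.
\end{cor}

For large $p$ we can also identify the extremal Schwarz functions. For $0\le a<1$ set $B_a(z)=z(a+z)/(1+az)$, and let $\lambda_p(r,B_a)$ be the largest eigenvalue of the moment matrix
$$\left(\frac1{2\pi r^{j+k}}\int_0^{2\pi}B_a(re^{i\theta})^j\,\overline{B_a(re^{i\theta})}^{\,k}\,|B_a'(re^{i\theta})|^p\,d\theta\right)_{j,k\ge0}.$$

\begin{thm}\label{T3}
There is a constant $p_1$ such that, for every $p\ge p_1$,
\begin{equation}\label{exact}
r_p=\inf\{r:\ \lambda_p(r,B_a)>1\ \text{ for some }a\in[0,1)\}.
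\end{equation}
In other words, for these $p$ the sharp radius for all pairs $g\prec f$ equals the sharp radius for the pairs $g=f\circ B_a$.
\end{thm}

These results are not a complete solution of Problem \ref{P1}. They give $r_p$ explicitly for $p\le6$, and through an eigenvalue problem with one real parameter for $p\ge p_1$. We do not compute $p_1$, and for $6<p<p_1$ we obtain only bounds.

The upper bounds come from an explicit Jacobi matrix. For $p>0$ and $0<r<1$, let $\JJ_p(r)$ be the symmetric tridiagonal matrix with diagonal entries $d_n$ and off-diagonal entries $e_n$, $n\ge1$, where
\begin{align*}
d_1&=1+\tfrac p2(1-4r^2),\\
d_n&=n-r^4(n-2)+\tfrac p2(1-4r^2-r^4)\qquad(n\ge2),\\
e_n&=pr^3-rn+r^3(n-1).
\end{align*}
We write $\JJ_p(r)\ge0$ if all its finite sections are positive semidefinite.

The three theorems and the corollary are proved in Section \ref{S2}. In Section \ref{S3} we show that the condition $\JJ_p(r)\ge0$ gives the exact answer, for every $p$, when $\omega$ is required to be univalent.

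\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3} and the corollary}\label{S2}

Throughout, $\int$ denotes the integral in $\zeta\in\IT$ with respect to normalized arc length, $\|\cdot\|$ is the norm of $H^2$, and $s=p/2$. Given a Schwarz function $\omega$ and $r\in(0,1)$, put
$$u(z)=\frac{\omega(z)}z,\qquad \phi(\zeta)=\frac{\omega(r\zeta)}r,\qquad
\lambda_p(r,\omega)=\sup_{\|F\|=1}\int|F\circ\phi|^2|\phi'|^p.$$
For $\omega=B_a$ this agrees with the earlier definition. We use Littlewood's theorem in the form $\|F\circ\phi\|\le\|F\|$.

If $\omega$ is a rotation, then $\lambda_p(r,\omega)=1$. Otherwise $\max_\IT|\phi|<1$. Since $\lambda_p$ is unchanged when $\omega$ is composed with rotations on either side, we may then assume that $\omega$ is \emph{normalized}, that is, $a:=u(0)\in[0,1)$ and $u'(0)\ge0$. In this case we write
$$b=1-a^2,\qquad \kappa=\frac{u'(0)}b\in[0,1],\qquad \beta=\frac{2r^2}{1-r^2},\qquad \gamma=\frac1b-\frac{\beta^2}4,$$
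and we define on $\IT$ the functions
$$\nu=1-|\phi|^2,\qquad \psi=\gamma\nu^2-\beta\nu.$$

\begin{lem}\label{L1}
Inequality \eqref{main} holds for every $f$, with $g=f\circ\omega$, if and only if $\lambda_p(r,\omega)\le1$. This condition implies $\lambda_q(r,\omega)\le1$ for $q<p$. If it holds for all $\omega$, then it holds for all $\omega$ at every smaller radius.
\end{lem}

\begin{proof}
We may assume that $\omega$ is not a rotation. With $h(\zeta)=f'(r\zeta)$, inequality \eqref{main} reads $\int|h\circ\phi|^p|\phi'|^p\le\int|h|^p$. If $h\not\equiv0$, the outer function $F$ with $|F|^2=|h|^p$ on $\IT$ satisfies $|h|^p\le|F|^2$ in $\ID$. Hence $\lambda_p\le1$ is sufficient. Conversely, the inequality for polynomials $h$ extends to all $h\in H^p$. Given $F$, we apply it to the outer function $h$ with $|h|^p=|F|^2$ on $\IT$, and obtain $\lambda_p\le1$.

For $q<p$ and $G=F\circ\phi$, H\"older's inequality gives
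$$\int|G|^2|\phi'|^q\le\Big(\int|G|^2|\phi'|^p\Big)^{q/p}\|G\|^{2(1-q/p)},$$
which proves the second assertion. The third follows from the identity $\lambda_p(tr,\omega)=\lambda_p(r,\omega(t\,\cdot)/t)$ for $0<t<1$.
\end{proof}

The next estimate is due to Kayumov and Ponnusamy. As in their work, we shall pair it with an inequality of H\"older type that contains a free parameter.

\begin{lem}[\cite{KP1}; see also {\cite[Lemma 1]{KP2}}]\label{L2}
If $u(z)=\sum u_nz^n$ maps $\ID$ into $\ID$ and $0<R\le1$, then
$$\sum_{n\ge1}|u_n|^2R^n\le\frac{R(1-|u_0|^2)^2}{1-|u_0|^2R}.$$
\end{lem}

Taking $R=r^2$, we obtain
\begin{equation}\label{mean}
\int\nu\ge\frac{b(1-r^2)}{1-a^2r^2}.
\end{equation}
We also need two pointwise estimates. Other refinements of Dieudonn\'e's lemma that involve $\omega'(0)$ can be found in \cite{CKS}.

\begin{lem}\label{L3}
If $\omega$ is normalized, then on $\IT$
$$|\phi'|^2\le1-\psi\qquad\text{and}\qquad
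\frac b\nu\le\frac{1+a^2r^2+2a\kappa r\re\zeta}{1-r^2}.$$
\end{lem}

\begin{proof}
Write $u=(a+\sigma)/(1+a\sigma)$, where $\sigma$ is a Schwarz function with $\sigma'(0)=\kappa$. At $z=r\zeta$ we have $\nu=b(1-|\sigma|^2)/|1+a\sigma|^2$. Dieudonn\'e's lemma \cite[Chapter 6]{DurU} states that
$$|z\sigma'-\sigma|\le d:=\frac{r^2-|\sigma|^2}{1-r^2}.$$
Put $N=a+2\sigma+a\sigma^2$ and $A=1+2a\re\sigma+|\sigma|^2>0$. Direct calculation gives
\begin{gather*}
(1+a\sigma)^2\omega'=N+b(z\sigma'-\sigma),\qquad |1+a\sigma|^2(1+\beta\nu/2)=A+bd,\\
A^2-|N|^2=b(1-|\sigma|^2)^2.
\end{gather*}
Since $(A+bd)^2-(|N|+bd)^2\ge A^2-|N|^2$, it follows that
$$(1+\beta\nu/2)^2-|\omega'|^2\ge\nu^2/b.$$
This is the first inequality.

By the Herglotz formula, there is a probability measure $\pi$ on $\IT$ such that
$$\frac{1-|\sigma|^2}{|1+\sigma|^2}=\int_\IT\frac{1-r^2}{|1+\xi z|^2}\,d\pi(\xi),\qquad\int_\IT\xi\,d\pi(\xi)=\kappa.$$
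Jensen's inequality therefore yields
$$\frac{|1+\sigma|^2}{1-|\sigma|^2}\le\frac{1+r^2+2\kappa r\re\zeta}{1-r^2}.$$
To get the second inequality, insert this bound and $|\sigma|\le r$ in the identity
\[
\frac b\nu=a\,\frac{|1+\sigma|^2}{1-|\sigma|^2}+(1-a)\frac{1-a|\sigma|^2}{1-|\sigma|^2}.\qedhere
\]
\end{proof}

The following lemma is a weighted form of the induction step in the usual proof of Littlewood's theorem for $H^2$.

\begin{lem}\label{L4}
Suppose that a continuous function $T>0$ on $\IT$ and a real number $K$ satisfy
$$|\phi'|^p(|\phi|^2+T)\le1\qquad\text{and}\qquad
\Sigma:=\int\Big(K^2|\phi|^2+\frac{(1-K|\phi|^2)^2}T\Big)\le1.$$
Then $\lambda_p(r,\omega)\le1$.
\end{lem}

\begin{proof}
Write $F(\zeta)=c_0+\zeta F_1(\zeta)$ and $G_1=F_1\circ\phi$. Then
$$F\circ\phi=\phi\,(G_1+Kc_0\overline\phi)+c_0(1-K|\phi|^2),$$
and the Cauchy--Schwarz inequality gives
$$|F\circ\phi|^2\le(|\phi|^2+T)\Big(|G_1+Kc_0\overline\phi|^2+|c_0|^2\frac{(1-K|\phi|^2)^2}T\Big).$$
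Since $\int G_1\phi=0$, we conclude that
\[
\int|F\circ\phi|^2|\phi'|^p\le\|G_1\|^2+|c_0|^2\Sigma\le\|F_1\|^2+|c_0|^2=\|F\|^2.\qedhere
\]
\end{proof}

Now let $P(z)=(1+z)/(1-z)$ and $P_r(\zeta)=P(r\zeta)$. For $F$ analytic in $\overline\ID$, define
$$Q(F)=\re\int\big(\zeta P_rF'+s(\zeta P_r)'F\big)\overline F.$$

\begin{lem}\label{L5}
The form $Q$ is nonnegative if and only if $\JJ_p(r)\ge0$. This is the case whenever $\lambda_p(r,\omega)\le1$ for all univalent Schwarz functions $\omega$.
\end{lem}

\begin{proof}
In the basis $(\zeta^j)_{j\ge0}$, the matrix of $Q$ is
$$q_{jk}=r^{|j-k|}\big(\min(j,k)+s(|j-k|+1)\big).$$
Summing along the diagonals, we find with $t=xy$ that
\begin{align*}
&(1-rx)^2(1-ry)^2\sum_{j,k\ge0}q_{jk}x^jy^k\\
&\qquad=\frac{t(1-r^2t)(1-rx)(1-ry)}{(1-t)^2}+s\,\frac{1-r^2t(2-rx)(2-ry)}{1-t}\\
&\qquad=s+\sum_{n\ge1}\big(d_n+e_n(x+y)\big)t^n.
\end{align*}
Multiplication by $(1-rx)^2$ acts on coefficients by a triangular matrix with unit diagonal. Hence each finite section of $(q_{jk})$ is congruent to the corresponding section of $(s)\oplus\JJ_p(r)$. This proves the first assertion.

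The flow of $\dot w=-wP(w)$ consists of univalent Schwarz functions $\omega_t(z)=z-tzP(z)+O(t^2)$, $t\ge0$. For the corresponding maps $\phi_t$ and a polynomial $F$,
$$\|(\phi_t')^sF\circ\phi_t\|^2=\|F\|^2-2tQ(F)+O(t^2).$$
The second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $r=1/2$, $p=6$, and let $\omega$ be normalized. We verify the hypotheses of Lemma \ref{L4}. Here $\beta=2/3$. Put
$$\Gamma=3\gamma=\frac{8+a^2}{3b},\qquad t=\frac{3b}{3+b},\qquad h=\Gamma-\frac1\nu.$$
By \eqref{mean} and Lemma \ref{L3},
\begin{equation}\label{data}
\int\nu\ge t,\qquad\frac1\nu\le\frac{4+a^2+4a\kappa\re\zeta}{3b},\qquad
h\ge\frac{4(1-a\kappa\re\zeta)}{3b}>0.
\end{equation}
Consequently,
$$\int\frac1h\le\frac{3b}{4\sqrt{1-a^2\kappa^2}}\le S:=\frac34\sqrt b.$$
Also $|\phi'|^6\le(1-\psi)^3$, and $1\ge\psi\ge-1/(9\gamma)\ge-1/8$. For $-1/8\le x<1$, Taylor's formula gives
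$$(1-x)^{-3}\ge1+3x+6x^2+10x^3\ge1+3x+\tfrac92x^2.$$
Therefore each of the positive functions
$$T=\nu+3\psi=\nu^2h\qquad\text{and}\qquad T=\nu+3\psi+\tfrac92\psi^2$$
satisfies the first hypothesis of Lemma \ref{L4}. It remains to arrange that $\Sigma\le1$.

\smallskip
\emph{Case 1: $a\ge1/3$.} We take $T=\nu^2h$. Set
$$\epsilon=1-\frac{4t}3=\frac{3a^2}{3+b}\ge\frac1{12},$$
and note that $\Gamma=3/t-4/3$, so that $t\Gamma=2+\epsilon$. Choose $j,k>0$ with $k=3\epsilon j$ and $j+(\Gamma-1)k=1$, and let $K=1+k=j+\Gamma k$. Then $1-K|\phi|^2=\nu(j+kh)$, and thus
$$\Sigma=K^2+2jk+k^2\Gamma+j^2\int\frac1h-\int\Big(K^2\nu+\frac{k^2}\nu\Big).$$
The function $x\mapsto K^2x+k^2/x$ is convex on $(0,\infty)$. It increases for $x\ge t$, because $K\ge\Gamma k\ge k/t$. By Jensen's inequality and \eqref{data}, the last integral is at least $K^2t+k^2/t$. Subtracting $1=(K-k)^2$, we obtain
\begin{align*}
\Sigma-1&\le j^2(S-t)+jk(4-2t\Gamma)+k^2\Big(\Gamma(3-t\Gamma)-1-\frac1t\Big)\\
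&=j^2(S-t)-2\epsilon jk+k^2\Big(3-\frac{16t}9-\frac1t\Big)\\
&\le j^2(S-t)-2\epsilon jk+\frac{k^2}3=j^2(S-t-3\epsilon^2).
\end{align*}
With $y=\sqrt b$ we have $y(3-y)\le1+y$, and so
$$S-t=\frac{3y(3-y)(1-y)}{4(3+b)}\le\frac{3a^2}{4(3+b)}=\frac\epsilon4\le3\epsilon^2.$$
Hence $\Sigma\le1$.

\smallskip
\emph{Case 2: $a<1/3$.} We take $K=1$ and $T=\nu+3\psi+\frac92\psi^2$. Put $q=\Gamma\nu/2-1$. Then
$$\psi=\tfrac23\nu q,\qquad 1+2q=\nu h>0,\qquad T=\nu(1+2q+2\nu q^2).$$
By \eqref{data}, $\nu\ge3b/(2+a)^2\ge24/49$. Since $q>-1/2$, it follows that
$$2\nu>\frac89\ge\frac{1-2q}{2+q^2},\qquad\text{whence}\qquad T\ge\frac{2\nu(1+q)^2}{2+q^2}.$$
Therefore
$$\Sigma-1=\int\Big(\frac{\nu^2}T-\nu\Big)\le-\int\frac{\nu q(4+q)}{2(1+q)^2}
=-\frac1\Gamma\int\Big(q+3-\frac3{1+q}\Big).$$
On the other hand, \eqref{data} gives
$$\int q\ge\frac{\Gamma t}2-1=\frac{3a^2}{8-2a^2}\ge\frac{3a^2}8,\qquad
\int\frac1{1+q}=\frac2\Gamma\int\frac1\nu\le\frac{8+2a^2}{8+a^2}\le1+\frac{a^2}8.$$
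Hence $\Sigma\le1$ in this case too.

\smallskip
We have proved that $\lambda_6(1/2,\omega)\le1$ for all $\omega$. By Lemma \ref{L1}, $r_p$ is non-increasing and equals $1/2$ for $p\le6$. Since $M_p$ is continuous in $p$, the set $\{p:r_p=1/2\}$ is closed in $(0,\infty)$. Finally, for $p=40/3$ and $r=1/2$,
$$d_1=1,\quad d_2=\tfrac{19}{12},\quad d_3=\tfrac{121}{48},\quad e_1=\tfrac76,\quad e_2=\tfrac{19}{24}.$$
The quadratic form of $\JJ_p(r)$ takes the value $-11/12$ at the vector $(7,-6,2,0,\ldots)$. By Lemma \ref{L5}, $r_{40/3}<1/2$.
\end{proof}

For large exponents we need two more lemmas. For $H=\sum h_n\zeta^n$ write $\DD(H)=\sum n|h_n|^2$, and for $\Lambda>0$ put
$$E(\Lambda)=\inf_{\|H\|=1}\big(\DD(H)+\Lambda\|(1-\zeta)H\|^2\big).$$

\begin{lem}\label{L6}
As $\Lambda\to\infty$, we have $E(\Lambda)=\alpha\Lambda^{1/3}+O(1)$.
\end{lem}

\begin{proof}
The form is that of the Jacobi operator with diagonal entries $n+2\Lambda$, $n\ge0$, and off-diagonal entries $-\Lambda$. This operator has discrete spectrum. Its eigenvalue equation is
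$$h_{n-1}+h_{n+1}=\frac{n+2\Lambda-E}\Lambda\,h_n\quad(n\ge0),\qquad h_{-1}=0.$$
Put $\tau=2\Lambda-E-1$. Up to a factor, the only square summable solution of the recurrence is the sequence of Bessel functions $h_n=J_{n+\tau+1}(2\Lambda)$. The eigenvalues therefore correspond to the roots $\tau$ of $J_\tau(2\Lambda)=0$. The first positive zero $j_{\tau,1}$ of $J_\tau$ increases with $\tau>0$, and
$$j_{\tau,1}=\tau+\alpha(\tau/2)^{1/3}+O(\tau^{-1/3});$$
see \cite[\S10.21]{NIST}. Thus the smallest eigenvalue is given by $j_{\tau,1}=2\Lambda$, and the lemma follows.
\end{proof}

From now on,
$$\delta=\delta(r)=\frac{r^2+2r-1}{1-r^2},\qquad\mu=\frac{r_*^2}4.$$
The function $\delta$ is increasing, with $\delta(r_*)=0$ and $\delta'(r_*)=\sqrt2/r_*$. We also note that $2\alpha\mu^{1/3}=1.63\ldots<2$. All implied constants below are absolute.

\begin{lem}\label{L7}
Let $p$ be sufficiently large and $0<\delta(r)\le2p^{-2/3}$. Suppose that $\omega$ is normalized, that $\|F\|=1$, and that $G=F\circ\phi$ satisfies $\int|G|^2|\phi'|^p>1$. Then
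\begin{equation}\label{lower}
\delta(r)\ge2\alpha\mu^{1/3}p^{-2/3}-O(1/p).
\end{equation}
Moreover,
\begin{equation}\label{conc}
\begin{gathered}
b=O(p^{-2/3}),\qquad\max_\IT|\phi'|^p\le1+O(p^{-1/3}),\\
\DD(G)=O(p^{1/3}),\qquad\|(1-\zeta)G\|^2=O(p^{-1/3}).
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
For large $p$ we have $r_*<r<1/2$ and $r-r_*=O(\delta)$. Put
$$X=\frac{1-r}{1+r}=\beta-\delta,\qquad\nu_0=\frac{b(1-r^2)}{(1+ar)^2},\qquad y=|1-\zeta|^2,\qquad\eta=\frac y{1+y}.$$

We first estimate $|\phi'|^p$. Since $2-2\kappa\re\zeta\ge\min(2,y)\ge\eta$, Lemma \ref{L3} gives
$$\nu\ge\nu_0\Big(1+\frac{ar}{(1+ar)^2}\,\eta\Big).$$
Using $1-a\ge b/2$ and $2/5<r<1/2$, we also have
$$\gamma\nu_0=X\,\frac{(1+r)^2}{(1+ar)^2}\Big(1-\frac{b\beta^2}4\Big)\ge X\Big(1+\frac{2b}7\Big)\Big(1-\frac b9\Big)\ge X+\frac b{21}.$$
As a function of $\nu$, the expression $\psi$ is convex, so it lies above its tangent at $\nu_0$. Since $2\gamma\nu_0-\beta\ge X-\delta>0$, this yields
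$$1-|\phi'|^2\ge\psi\ge\nu_0\Big(\frac b{21}-\delta+\mu_1\eta\Big),\qquad\mu_1=\frac{(X-\delta)ar}{(1+ar)^2}.$$
By Littlewood's theorem, the hypothesis forces $|\phi'|>1$ somewhere on $\IT$. Hence $b<21\delta$, and consequently $\mu_1=2\mu+O(\delta)$. Set
$$\varepsilon=s\nu_0(\delta-b/21)=O(p^{-1/3}),\qquad A=s\nu_0\mu_1\le pb=O(p^{1/3}).$$
Then $\varepsilon>0$, and
\begin{equation}\label{weight}
|\phi'|^p\le e^{\varepsilon-A\eta}\le\frac{e^\varepsilon}{1+A\eta}=e^\varepsilon\Big(1-\frac{Ay}{1+(1+A)y}\Big).
\end{equation}
In particular, $e^{-\varepsilon}<\|G\|^2\le1$.

Next we apply Littlewood's theorem on a larger circle. By the Schwarz--Pick lemma, there is an absolute constant $C$ such that
$$1-|u(z)|^2\ge\frac{b(1-|z|^2)}{(1+a|z|)^2}\ge\nu_0(1-Cb)\qquad\text{for }|z|\le r(1+b).$$
Take $R^2=1+\nu_0(1-Cb)$. Then $1\le R\le1+b$, and $|\phi|\le1$ on $|\zeta|=R$. Thus $\|G(R\,\cdot)\|\le1$. Since $R^{2n}\ge1+n(R^2-1)$, we get
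\begin{equation}\label{larger}
\|G\|^2+\nu_0(1-Cb)\DD(G)\le1.
\end{equation}

Choose $\ell>0$ with $\ell(\ell+1)=1+A$, and put
$$H=\frac G{1+\ell(1-\zeta)},\qquad I=\|(1-\zeta)H\|^2.$$
On $\IT$ we have $|1+\ell(1-\zeta)|^2=1+(1+A)y$. Hence \eqref{weight} and the hypothesis give $1<e^\varepsilon(\|G\|^2-AI)$. We combine this with \eqref{larger} and divide by $\nu_0$ to obtain
$$(1-Cb)\DD(G)+s\mu_1I\le\frac{e^\varepsilon-1}{\nu_0}\le(1+\varepsilon)\,s\Big(\delta-\frac b{21}\Big).$$
It follows first that $\DD(G)=O(p^{1/3})$ and $I=O(p^{-2/3})$, and then that
\begin{equation}\label{energy}
\DD(G)+p\mu I\le s\delta-\frac{pb}{42}+O(1).
\end{equation}
Also $\|(1-\zeta)G\|^2\le(5+4A)I=O(p^{-1/3})$, which completes the proof of \eqref{conc}.

The Taylor coefficients $\pi_j$ of $1/(1+\ell-\ell\zeta)$ form a probability distribution with mean $\ell$. The coefficients of $H$ and $G$ therefore satisfy $|h_n|^2\le\sum_{j\le n}\pi_j|g_{n-j}|^2$. Thus
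$$\DD(H)\le\DD(G)+\ell\le\DD(G)+1+\sqrt{pb}.$$
The quantity $\sqrt{pb}-pb/42$ is bounded above by an absolute constant, so \eqref{energy} implies
$$E(p\mu)\|H\|^2\le\DD(H)+p\mu I\le s\delta+O(1).$$
Since $\|H\|^2=\|G\|^2-(1+A)I=1+O(p^{-1/3})$, Lemma \ref{L6} gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that $r_*\le r\le1/2$ and $\JJ_p(r)\ge0$. Let $(h_n)_{n\ge0}$ be a finitely supported real sequence, and put $h_{-1}=0$. Testing $\JJ_p(r)$ on the vector $(0,h_0,-h_1,h_2,\ldots)$ gives
$$\sum_{n\ge0}(d_{n+2}-e_{n+2}-e_{n+1})h_n^2+\sum_{n\ge0}e_{n+1}(h_n-h_{n-1})^2\ge0.$$
Here $e_{n+1}\le pr^3$ and, uniformly in $n$ and $p$,
$$d_{n+2}-e_{n+2}-e_{n+1}=(1-r)(1+r)^3\big(n-s\delta(r)\big)+O(1).$$
Taking the infimum over sequences of norm one, we obtain
\begin{equation}\label{upper}
s\delta(r)\le E\Big(\frac{pr^3}{(1-r)(1+r)^3}\Big)+O(1).
\end{equation}
By Lemma \ref{L6}, this implies $\delta(r)=O(p^{-2/3})$. The function $r^3/((1-r)(1+r)^3)$ equals $\mu$ at $r=r_*$, so at $r$ it equals $\mu+O(p^{-2/3})$. A second application of \eqref{upper} and Lemma \ref{L6} gives
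$$\delta(r)\le2\alpha\mu^{1/3}p^{-2/3}+O(1/p).$$
By Lemma \ref{L5}, this bound holds for $r=r_p$.

In particular, $\delta(r_p)<2p^{-2/3}$ for large $p$. By Lemma \ref{L1}, for every $r>r_p$ there is an $\omega$ with $\lambda_p(r,\omega)>1$. We apply Lemma \ref{L7} and let $r$ decrease to $r_p$. Together with the upper bound, this gives
$$\delta(r_p)=2\alpha\mu^{1/3}p^{-2/3}+O(1/p).$$
It remains to observe that $2\alpha\mu^{1/3}/\delta'(r_*)=c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Combine Theorem \ref{T2} with the monotonicity of $r_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $p$ be large, and let $r>r_p$ satisfy $\delta(r)\le2p^{-2/3}$. Consider
$$\sup_{\omega}\ \sup_{\|F\|\le1}\int|F\circ\phi|^2|\phi'|^p,$$
which is finite and greater than $1$. This supremum is attained. Indeed, along a subsequence of a maximizing sequence, $\omega_n\to\omega$ locally uniformly and $F_n\to F$ weakly. The limit $\omega$ is not a rotation, since otherwise $|\phi_n'|\to1$ uniformly and the supremum would be at most $1$. Hence $F_n\circ\phi_n\to F\circ\phi$ uniformly on $\IT$. Clearly $\|F\|=1$, and we may take $\omega$ to be normalized.

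We claim that $\omega=B_a$ once $p$ is large enough, for every $r$ as above. Since such $r$ can be taken arbitrarily close to $r_p$, the claim proves \eqref{exact}. It suffices to consider an arbitrary sequence of maximizers with $p\to\infty$, and to show that eventually $u$ is a Blaschke product of degree one. The limits below are taken along this sequence. Note that $r\to r_*$.

By \eqref{conc}, $b=O(p^{-2/3})$. Since $u-1=O(b)$ on $|z|\le3/4$, we have $\phi'=1+O(b)$ and $\phi''=O(b)$ on $\IT$. The function $u$ ranges over the closed unit ball of $H^\infty$, which is convex. Put $G=F\circ\phi$. Differentiating along segments, we see that $u$ maximizes $\re L$ on this ball, where
$$L(v)=\int|G|^2|\phi'|^p\,\frac{(zv)'(r\zeta)}{\phi'}+\frac2p\int\zeta G'\,\overline G\,\frac{|\phi'|^p\,v(r\zeta)}{\phi'}.$$

We show next that the numbers $c_n=L(z^n)$ satisfy
\begin{equation}\label{cn}
c_n=O\big((n+1)2^{-n}\big),\qquad c_n\to(n+1)r_*^n\quad(n\ge0).
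\end{equation}
By \eqref{conc}, the probability measure concentrated at $1$ is the weak limit of the measures with densities $|G|^2|\phi'|^p$. Hence the first integral in $L(z^n)$ has the properties \eqref{cn}. For the second, put
$$\chi_n=|\phi'|^p\zeta^n/\phi',\qquad \|v\|_{1/2}^2=\sum_j(1+|j|)|\widehat v(j)|^2.$$
We have $\|\chi_n\|_{C^1(\IT)}=O(n+1+pb)=O((n+1)p^{1/3})$. By interpolation between $L^2(\IT)$ and $W^{1,2}(\IT)$, multiplication by $\overline{\chi_n}$ has norm $O(\|\chi_n\|_{C^1})$ with respect to $\|\cdot\|_{1/2}$. Therefore, by \eqref{conc},
$$\Big|\int\zeta G'\,\overline G\chi_n\Big|\le\|G\|_{1/2}\,\|\overline{\chi_n}G\|_{1/2}=O\big((n+1)p^{2/3}\big).$$
The second term in $L(z^n)$ is thus $O((n+1)2^{-n}p^{-1/3})$, and \eqref{cn} follows.

We now use the classical duality method for linear extremal problems; see \cite{MR} and \cite[Theorem 8.1]{DurH}. We have $L(v)=\int vW$, where $W(z)=\sum_{n\ge0}c_nz^{-n}$. The duality theorem provides $h\in H^1$ with $h(0)=0$ and $\int|W+h|=\|L\|=L(u)$. It follows that
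$$k:=u(W+h)=|W+h|\qquad\text{a.e. on }\IT.$$
The function $k$ is real. For $n\ge0$ its Fourier coefficients are
$$\widehat k(-n)=L(z^nu)=\sum_{j\ge0}c_{n+j}u_j,$$
where $u_j$ are the Taylor coefficients of $u$. Since $u_0\to1$ and $u_j\to0$ for $j\ge1$, these coefficients also have the properties \eqref{cn}. Hence $k$ extends analytically to the annulus $1/2<|z|<2$, and converges there locally uniformly to
$$k_*(z)=\sum_{n\in\mathbb Z}(|n|+1)r_*^{|n|}z^n=\frac{2r_*^3\,z(1+z)^2}{(1-r_*z)^2(z-r_*)^2}.$$
In the last step we used $r_*^4+4r_*^3+4r_*^2=1$. By Hurwitz's theorem, $k$ eventually has exactly two zeros, counted with multiplicity, in $2/3<|z|<3/2$. They are symmetric with respect to $\IT$, so at most one of them lies in $\ID$.

Since $k\ne0$ a.e. on $\IT$, we have $|u|=1$ and $W+h=k\overline u$ a.e. there. For $n\ge1$ this gives
$$\widehat h(n)=\sum_{j\ge0}\widehat k(n+j)\overline{u_j}=O(n2^{-n}),$$
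so $h$ is analytic in $|z|<2$. By boundary uniqueness, $u(W+h)=k$ in $1/2<|z|<1$. Thus the bounded function $u$ extends analytically across $\IT$, and it is a finite Blaschke product. It has no zeros in $|z|\le2/3$, because $u\to1$ uniformly there. Its remaining zeros are zeros of $k$, with at least the same multiplicity. Hence $u$ has degree at most one. Since $\omega$ is normalized, we conclude that $u(z)=(a+z)/(1+az)$.
\end{proof}

\section{Concluding remarks}\label{S3}

If $g=f\circ\omega$ is univalent, then so is $\omega$. It is therefore natural to consider Problem \ref{P1} for univalent Schwarz functions, with $f$ still arbitrary. In this class the necessary condition of Lemma \ref{L5} is also sufficient.

\begin{thm}\label{T4}
Let $p>0$ and $0<r<1$. Inequality \eqref{main} holds for all analytic $f$ and all $g=f\circ\omega$ with $\omega$ a univalent Schwarz function if and only if $\JJ_p(r)\ge0$.
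\end{thm}

\begin{proof}
Necessity follows from Lemmas \ref{L1} and \ref{L5}. For sufficiency we use L\"owner's theorem \cite{Low}. It states that, up to a rotation, every univalent Schwarz function is a locally uniform limit of time-$T$ maps of equations
$$\dot w=-wP(\xi(t)w),\qquad 0\le t\le T,$$
with $\xi$ continuous and unimodular. It is enough to treat such a map, and to test $\lambda_p$ on polynomials $F$.

Let $\omega_t$ be the transition map of the equation from time $t$ to time $T$. Then $\omega_0$ is the given map, $\omega_T(z)=z$, and
$$\partial_t\omega_t(z)=zP(\xi(t)z)\,\omega_t'(z).$$
The function $G_t=(\phi_t')^sF\circ\phi_t$ is analytic in $\overline\ID$. With $P_{r,t}(\zeta)=P_r(\xi(t)\zeta)$, it satisfies
$$\partial_tG_t=\zeta P_{r,t}G_t'+s(\zeta P_{r,t})'G_t.$$
By Lemma \ref{L5},
$$\frac d{dt}\|G_t\|^2=2Q\big(G_t(\overline{\xi(t)}\,\cdot)\big)\ge0.$$
Hence $\|G_0\|\le\|G_T\|=\|F\|$, and Lemma \ref{L1} completes the proof.
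\end{proof}

As an example, take $p=13$ and $r=1/2$. Then
$$d_1=1,\qquad d_n=\frac{30n-9}{32}\quad(n\ge2),\qquad e_n=\frac{3(4-n)}8,$$
so the matrix splits after its fourth row. The first block has the positive pivots $1$, $21/64$, $183/224$ and $111/32-21/122$. The second block is diagonally dominant. Thus, for univalent $\omega$, inequality \eqref{main} holds whenever $r\le1/2$ and $p\le13$. On the other hand, the proof of Theorem \ref{T1} shows that it fails at $r=1/2$ for $p\ge40/3$. The proof of Theorem \ref{T2} shows that the sharp radius for univalent $\omega$ exceeds $r_p$ by at most $O(1/p)$ as $p\to\infty$.

Finally, formula \eqref{exact} also holds for $p\le p_0$, because $B_0(z)=z^2$. We conjecture that it holds for every $p$, but we have not proved this for $p_0<p<p_1$.

\end{document}
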